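\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\comp}{\operatorname{comp}}

\begin{document}

\title{Connectivity of Random Subgraphs for All Edge Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joos determined the probability that a random subgraph $G_p$ of a sparse graph $G$ is connected, for $p$ in the critical window and under an isoperimetric inequality. We treat every $p\in(0,1)$ and need no expansion. Let $G$ be connected, with minimum degree $\delta\to\infty$ and average degree $\bar d$, and suppose that every bond with at least $\delta/100$ vertices on each side has at least $2\bar d$ edges. Then, uniformly in $p$,
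\[
\PP[G_p \text{ is connected}]=\prod_{v}\bigl(1-(1-p)^{d(v)}\bigr)^{1+o(1)}.
\]
The statement is false with $2\bar d-2$ in place of $2\bar d$. For the graphs considered by Joos we also determine this probability up to a factor $1+o(1)$ far below the threshold. This yields an asymptotic formula for the Cartesian powers of any connected graph at every fixed $p$.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $N$ vertices with minimum, average and maximum degree $\delta$, $\bar d$ and $\Delta$. Let $p\in(0,1)$ and $q=1-p$. The random subgraph $G_p$ keeps each edge of $G$ independently with probability $p$. We write $R(G,p)$ for the probability that $G_p$ is connected and $\lambda(G,p)=\sum_v q^{d(v)}$ for its expected number of isolated vertices.

For many sequences of graphs, $\lambda(G,p)\to\lambda>0$ implies $R(G,p)\to e^{-\lambda}$. This law is due to Erd\H{o}s and R\'enyi \cite{er} for complete graphs, and to Burtin \cite{burtin}, Erd\H{o}s and Spencer \cite{es} and Bollob\'as \cite{bol} for hypercubes. Clark \cite{clark} and Joos \cite{joos12} extended it to Cartesian powers of other regular graphs.

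Let $b(S)$ be the number of edges in the \textit{boundary} of a vertex set $S$, that is, with exactly one end in $S$. Joos \cite{joos} proved the law for every sequence $(G_n)$ of connected graphs that satisfies his \textit{basic conditions}. These require constants $k\ge2$ and $c,\epsilon,\epsilon'>0$ such that, for large $n$,
\begin{enumerate}
\item $N=k^n$,
\item $\delta\ge n$,
\item $\Delta/\delta\le n^{1-\epsilon'}$,
\item $\Delta\le n^c$, and
\item $b(S)\ge \epsilon\Delta|S|\left(1-\frac1n\log_k|S|\right)$ whenever $n^{1-\epsilon'}\le|S|\le N/2$.
\end{enumerate}
He conjectured that Conditions 3--5 can be weakened. Diskin and Geisler \cite{dg} confirmed this for $d$-regular graphs with $1\ll d\le N^{1-a}$, in the form of a hitting time theorem that also covers higher connectivity. They assume $b(S)=\Omega(|S|)$ for $|S|\le N/2$ and nearly optimal expansion of sets of order $O(d\ln N)$, and they note that their proof extends to $\Delta=O(\delta)$. For denser graphs see Gupta, Lee and Li \cite{gll} and Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e \cite{gkp}.

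All these results concern the threshold. Below it, connectivity is a rare event. The decay of $R(G,p)$ was found for complete graphs by Stepanov \cite{step} (see also Biskup, Chayes and Smith \cite{bcs}). Its exponential rate for inhomogeneous random graphs with edge probabilities of order $1/N$ was found by Andreis, K\"onig, Langhammer and Patterson \cite{aklp}. For general graphs there are the upper and lower bounds of Lomonosov and Polesskii \cite{lp71,lp72}. For the $d$-dimensional hypercube these give only $(1-q^{d/2})^{N-1}\le R(G,p)\le(1-q^d)^{N-1}$.

Our main result covers all $p$ at once. It dispenses with Conditions 1, 3 and 4, weakens Condition 2 to $\delta\to\infty$, and replaces Condition 5 by a bound that does not grow with $|S|$. Call a vertex set \textit{large} if it has at least $\delta/100$ elements, and \textit{small} otherwise. A \textit{bond} is the boundary of a set $S$ such that its two \textit{sides} $S$ and $V(G)\setminus S$ induce connected graphs. Let
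\[
\Lambda(G,p)=-\sum_{v}\ln\bigl(1-q^{d(v)}\bigr).
\]

\begin{thm}\label{main}
There are absolute constants $C$ and $\delta_0$ with the following property. Let $G$ be a connected graph with $\delta\ge\delta_0$, let $\kappa>0$, and suppose that every bond with two large sides has at least $2\kappa$ edges. Put $\varepsilon=C(\ln\ln\delta)^2/\ln\delta$. Then, for every $p\in(0,1)$,
\[
\left(1-\frac1N\right)\Lambda(G,p)\le-\ln R(G,p)\le(1+\varepsilon)\Lambda(G,p)-\varepsilon N\ln(1-q^\kappa).
\]
In particular, if every such bond has at least $2\bar d$ edges, then for every $p\in(0,1)$
\begin{equation}\label{formula}
R(G,p)=\prod_v\bigl(1-q^{d(v)}\bigr)^{1+\theta}\qquad\text{with }|\theta|\le2\varepsilon.
\end{equation}
\end{thm}

If $\delta\to\infty$ and $q^\delta\to0$, then \eqref{formula} reads $R(G,p)=\exp(-(1+o(1))\lambda(G,p))$, whether $\lambda(G,p)$ tends to zero, to a positive constant or to infinity. The middle case contains the theorem of Joos, as we check in Section \ref{proofs}. The regular graphs of \cite{dg} also satisfy our hypothesis, since their bonds with two large sides have $\omega(d)$ edges. Proposition \ref{sharp} shows that $2\bar d$ cannot be lowered to $2\bar d-2$, and that $\theta$ need not tend to zero if the degrees are bounded.

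Under the basic conditions we can estimate $R(G,p)$ itself, and not only its logarithm. Define $L_j=L_j(G,p)$ by the identity of formal power series
\begin{equation}\label{defL}
-\ln\EE\Bigl[\prod_{S}\bigl(1-z^{|S|}\bigr)\Bigr]=\sum_{j\ge1}L_jz^j,
\end{equation}
where $S$ runs over the components of $G_p$. We shall see that $L_j$ is a sum over the connected sets of at most $j$ vertices of $G$. For example,
\begin{equation}\label{L12}
L_1=\lambda(G,p),\qquad L_2=\frac12\sum_vq^{2d(v)}+\frac{p^2}{q^2}\sum_{uv\in E(G)}q^{d(u)+d(v)}.
\end{equation}

\begin{thm}\label{expansion}
If $(G_n)$ satisfies the basic conditions, then there is a constant $C_0$ such that, uniformly for $C_0(\ln n)^2/\delta\le p<1$,
\[
R(G_n,p)=(1+o(1))\exp(-L_1-\dots-L_J),\qquad\text{where }J=\left\lceil\frac{4\ln N}{\delta p}\right\rceil.
\]
\end{thm}

For a graph $H$, let $H^n$ be its $n$-th Cartesian power and, as in \cite{joos}, let $P(H,x)=\sum_{a\in V(H)}x^{d_H(a)}$.

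\begin{coro}\label{powers}
Fix a connected graph $H$ on at least two vertices and $p\in(0,1)$. There are polynomials $Q_j$ of degree at most $j-1$ such that
\[
R(H^n,p)=(1+o(1))\exp\Bigl(-\sum_{j\ge1:\ P(H,q^j)\ge1}Q_j(n)P(H,q^j)^n\Bigr).
\]
The sum is finite, $Q_1=1$, and
\[
Q_2(n)=\frac12+\frac{np^2}{q^2P(H,q^2)}\sum_{ab\in E(H)}q^{d_H(a)+d_H(b)}.
\]
In particular, $R(H^n,p)\sim e^{-\lambda(H^n,p)}$ if and only if $P(H,q^2)<1$.
\end{coro}

For the hypercube and $2q^3<1$, for instance, we obtain
\[
R(K_2^n,p)\sim\exp\left(-(2q)^n-\frac12\left(1+\frac{np^2}{q^2}\right)(2q^2)^n\right).
\]
Joos observed that the threshold for $H^n$ is determined by the degrees of $H$. By Theorem \ref{main}, the degrees determine the asymptotics of $\ln R(H^n,p)$ for all $p$. They need not determine those of $R(H^n,p)$ once $P(H,q^2)\ge1$. Indeed, for the two trees with degrees $3,2,2,1,1,1$, the sums over $E(H)$ in $Q_2$ differ by $p^2q^3$.

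\section{Preliminaries}

From now on $G$ is a connected graph with vertex set $V$, and $\delta$ is sufficiently large unless stated otherwise. The letter $C$ stands for absolute constants, which may change from line to line. We identify components with their vertex sets, and we call a set \textit{connected} if it induces a connected subgraph of $G$. For $S\subseteq V$, let $\Gamma[S]$ consist of $S$ and its neighbors, and let $\vol(S)=\sum_{v\in S}d(v)$. For disjoint $S$ and $S'$, let $m(S,S')$ be the number of edges of $G$ between them. Every small set satisfies
\begin{equation}\label{small}
b(S)\ge0.99\vol(S)\ge0.99\,\delta|S|\ge99|S|^2.
\end{equation}

Give the edges independent exponential arrival times of rate $1$, and let $G(t)$ be the spanning subgraph of the edges present at time $t$. It is distributed as $G_p$ with $q=e^{-t}$. Let $\mathcal L_t$ be the event that all components of $G(t)$ are large. For $u,t>0$ put
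\[
\phi(u)=-\ln(1-e^{-u}),\qquad g(u)=-\phi'(u)=\frac1{e^u-1},
\]
\[
\Lambda(t)=\sum_v\phi(d(v)t),\qquad \lambda(t)=\sum_ve^{-d(v)t}.
\]
The function $\phi$ is convex. Both $\phi(u)$ and $g(u)$ are decreasing and at least $e^{-u}$. For $u,u'>0$ and $0<\eta\le1$ we have
\begin{gather}
ug(u)\le(1+u)e^{-u},\qquad \phi(\eta u)\le\phi(u)+\ln(1/\eta),\label{elem}\\
e^{\phi(u)}=1+g(u),\qquad e^{\phi(u)+\phi(u')-\phi(u+u')}=1+g(u)+g(u').\label{ident}
\end{gather}

A graph of maximum degree $\Delta$ has at most $\Delta^{2s}$ connected sets of order $s$ containing a given vertex, as one sees by walking around a spanning tree. We also use Harris's inequality \cite{harris}: if $Z$ is a decreasing function of $G_p$ and $\mathcal A$ is an increasing event of positive probability, then $\EE[Z\mid\mathcal A]\le\EE[Z]$.

The next two lemmas go back to Lomonosov and Polesskii \cite{lp71,lp72}. The passage to a directed graph in the first proof follows \cite{bcs}, and it needs no assumption on $\delta$.

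\begin{lemma}\label{upper}
For every vertex $r$, we have $R(G,p)\le\prod_{v\ne r}(1-q^{d(v)})$.
\end{lemma}

\noindent\textit{Proof:}
Replace each edge by two opposite arcs, and keep each arc independently with probability $p$. Find the vertices from which $r$ can be reached by starting with $\{r\}$ and repeatedly testing an untested arc that enters the current set. At most one arc of each edge is tested, so this search has the same law as the search for the component of $r$ in $G_p$. If it finds all of $V$, then every $v\ne r$ has an outgoing arc. These events are independent. $\Box$

\begin{lemma}\label{merge}
Suppose that every bond with two large sides has at least $2\kappa$ edges.
\begin{enumerate}
\item[(a)] If $S$ and $S'$ are disjoint large connected sets, then $b(S)\ge2\kappa$.
\item[(b)] If a fixed spanning subgraph $F$ of $G$ has $\ell$ components, all of them large, then $F\cup G(\tau)$ is connected with probability at least $\exp(-(\ell-1)\phi(\kappa\tau))$.
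\end{enumerate}
\end{lemma}

\noindent\textit{Proof:}
(a) The boundary of the component of $G-S$ that contains $S'$ is a bond with two large sides. It is contained in the boundary of $S$.

(b) As long as there are $j\ge2$ components, (a) gives at least $j\kappa$ edges between them. So the time until $F\cup G(\cdot)$ is connected is stochastically dominated by a sum of independent exponential variables of rates $\kappa,2\kappa,\dots,(\ell-1)\kappa$. This sum has the law of the maximum of $\ell-1$ independent exponential variables of rate $\kappa$. $\Box$

\begin{lemma}\label{thin}
Let $S_1,\dots,S_\ell$ be disjoint sets with union $A$, and let $\beta$ be the number of edges in the union of their boundaries. If $\pi_t$ is the probability that all $S_i$ are components of $G(t)$, then $\pi_t\le10^{|A|}e^{-0.9\beta t}\pi_{t/10}$.
\end{lemma}

\noindent\textit{Proof:}
We have $\pi_t=e^{-\beta t}\prod_i\PP[G(t)[S_i]\text{ is connected}]$. Given $G(t)$, its edges belong to $G(t/10)$ independently, each with probability $(1-e^{-t/10})/(1-e^{-t})\ge1/10$. Apply this to a spanning tree of each $G(t)[S_i]$. $\Box$

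\bigskip

The last lemma of this section is needed only for Theorem \ref{expansion}. It encodes a set by a random sample, in the spirit of Sapozhenko \cite{sap}.

\begin{lemma}\label{count}
Let $\delta\ge100\ln\Delta$, $M\ge\delta$ and $v\in V$. The number of connected sets $S\ni v$ with $|S|+b(S)\le M$ is at most $\exp(CM(\ln\Delta)^2/\delta)$.
\end{lemma}

\noindent\textit{Proof:}
Let $\rho=100(\ln\Delta)/\delta$. For $T\subseteq V$, let $T^*$ be the set of vertices $u$ with at least $\rho d(u)/2$ neighbors in $T$. Given $S$, put each of its vertices into $T$ independently with probability $\rho$, and let $F=S\triangle T^*$. Then $F\subseteq\Gamma[S]$ and $|\Gamma[S]|\le M$.

At most $8M/\delta$ vertices have more than a quarter of their edges in the boundary of $S$. By Chernoff's inequality, any other vertex lies in $F$ with probability at most $e^{-\rho\delta/24}\le1/\Delta$. Hence some choice of $T$ has $|T|+|F|\le\rho M+9M/\delta\le2\rho M$. The pair $(T,F)$ determines $S$.

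The set $U=T\cup F\cup\{v\}$ lies in $\Gamma[S]$, and every vertex of $S$ is in $F$ or has a neighbor in $T$. So $U$ is connected in the graph that joins vertices at distance at most $3$ in $G$, which has maximum degree at most $\Delta^3$. This leaves at most $\sum_{j\le3\rho M}(4\Delta^6)^j$ choices for $(T,F)$. $\Box$

\section{Results and Proofs}\label{proofs}

For Theorem \ref{main} we first show that forcing all components to be large costs a factor of only about $e^{-\Lambda}$. We then show that the expected number of large components is small. Harris's inequality combines these two facts, and a few additional random edges join the remaining components.

\begin{lemma}\label{alllarge}
For every $t>0$, we have $-\ln\PP[\mathcal L_t]\le(1+27\delta^{-1/2})\Lambda(t)$.
\end{lemma}

\noindent\textit{Proof:}
Let $\chi(x)=3x-2x^{3/2}$. On $[0,1]$ this function is concave, and it satisfies $0\le\chi'\le3$ and $\chi(x)=x\chi'(x)+x^{3/2}$. For a nonempty small set $S$, put $x=e^{-b(S)t}$ and
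\[
\sigma(S)=\frac{9|S|}{\sqrt{b(S)}},\qquad
\psi(S)=\phi(b(S)t)+\sigma(S)\chi(x),\qquad
a(S)=g(b(S)t)+\sigma(S)x\chi'(x).
\]
By \eqref{small}, $\sigma(S)\le1$. For large $S$, put $\psi(S)=a(S)=0$. In both cases $\partial_t\psi(S)=-b(S)a(S)$. We claim that all disjoint nonempty sets $S,S'$ satisfy
\begin{equation}\label{key}
\exp\bigl(\psi(S)+\psi(S')-\psi(S\cup S')\bigr)\ge1+a(S)+a(S').
\end{equation}

\noindent\textbf{Case 1} ($S\cup S'$ is large):

\noindent
By \eqref{ident} and $\chi(x)\ge x\chi'(x)$, we have $e^{\psi(S)}\ge1+a(S)$. Multiplying by the same inequality for $S'$ gives \eqref{key}.

\medskip
\noindent\textbf{Case 2} ($S\cup S'$ is small):

\noindent
We write $b_i,\sigma_i,x_i,\psi_i$, with $i=1,2,3$, for the quantities belonging to $S$, $S'$ and $S\cup S'$, and we let $u_i=b_it$. We may assume $b_1\le b_2$, so that $x_1\ge x_2$. Let $\mu=m(S,S')\le|S||S'|$. By \eqref{small}, $2\mu\le b_1/10$. Hence $b_3=b_1+b_2-2\mu$ is at least $b_2$ and at least $1.9b_1$. It follows that
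\[
\sigma_3\le\frac34\sigma_1+\sigma_2
\qquad\text{and}\qquad
\frac{\mu}{b_3}\le\frac{|S||S'|}{\sqrt{b_1b_2}}\le\frac{\sigma_1}{81}.
\]
The derivative of $u\mapsto\phi(u)+\sigma_3\chi(e^{-u})$ has absolute value at most $4g(u)$. Therefore
\[
\psi_3\le\phi(u_1+u_2)+\sigma_3\chi(x_1x_2)+8\mu t\,g(u_3).
\]
Using \eqref{elem} and $(1+u)e^{-u/5}\le5/2$, we bound the last term by
\[
\frac{8\mu}{b_3}\,u_3g(u_3)\le\frac{20}{81}\sigma_1e^{-0.8u_3}\le\frac14\sigma_1x_1^{3/2}.
\]
By \eqref{ident}, the left side of \eqref{key} is thus at least $(1+g(u_1)+g(u_2))e^\Theta$, where
\[
\Theta=\sigma_1\left(\frac34\bigl(\chi(x_1)-\chi(x_1x_2)\bigr)+\frac14x_1\chi'(x_1)\right)+\sigma_2\bigl(\chi(x_2)-\chi(x_1x_2)\bigr).
\]
Concavity and $x_2\le x_1$ give $\chi(x_i)-\chi(x_1x_2)\ge(1-x_1)x_i\chi'(x_i)$ for $i=1,2$. Hence
\[
\Theta\ge(1-x_1)\bigl(\sigma_1x_1\chi'(x_1)+\sigma_2x_2\chi'(x_2)\bigr).
\]
Since $e^\Theta\ge1+\Theta$ and $1+g(u_1)=1/(1-x_1)$, this proves \eqref{key}.

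\medskip
The components of $G(t)$ form a Markov chain on the partitions of $V$, in which two parts $S,S'$ merge at rate $m(S,S')$. Let $f(\mathcal P,t)$ be the probability that this chain, started from $\mathcal P$, has only large parts at time $t$. If $\mathcal P_{SS'}$ denotes the result of merging $S$ and $S'$, then
\[
\partial_tf(\mathcal P,t)=\sum_{\{S,S'\}\subseteq\mathcal P}m(S,S')\bigl(f(\mathcal P_{SS'},t)-f(\mathcal P,t)\bigr).
\]
Let $\Phi(\mathcal P,t)=\exp(-\sum_{S\in\mathcal P}\psi(S))$. By \eqref{key},
\begin{align*}
\partial_t\Phi(\mathcal P,t)&=\Phi(\mathcal P,t)\sum_{\{S,S'\}\subseteq\mathcal P}m(S,S')\bigl(a(S)+a(S')\bigr)\\
&\le\sum_{\{S,S'\}\subseteq\mathcal P}m(S,S')\bigl(\Phi(\mathcal P_{SS'},t)-\Phi(\mathcal P,t)\bigr).
\end{align*}
As $t\to0$, both $f$ and $\Phi$ tend to $1$ if all parts are large, and to $0$ otherwise. We deduce $f\ge\Phi$ by induction on the number of parts. Indeed, if $\beta$ edges join different parts of $\mathcal P$, then the induction hypothesis shows that $e^{\beta t}(f-\Phi)(\mathcal P,t)$ is nondecreasing in $t$.

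Finally, take the partition into single vertices. We have $\psi(\{v\})\le(1+27\delta^{-1/2})\phi(d(v)t)$, because $\chi(e^{-u})\le3\phi(u)$. $\Box$

\begin{lemma}\label{smallcomp}
Let $\mathcal S_t$ be the set of small components of $G(t)$ with at least two vertices. For every $t>0$,
\[
\EE\Bigl[\sum_{S\in\mathcal S_t}\bigl(|S|+t\vol(S)\bigr)\Bigr]\le C\sum_ve^{-3d(v)t/2}.
\]
\end{lemma}

\noindent\textit{Proof:}
If $t\vol(S)<30|S|$, then at least half of the vertices of $S$ have $d(v)t\le60$. Hence $|S|+t\vol(S)\le C\sum_{v\in S}e^{-3d(v)t/2}$. As components are disjoint, these sets contribute at most the claimed amount.

Now let $S$ be small with $|S|\ge2$ and $t\vol(S)\ge30|S|$. Let $\pi_t(S)$ be the probability that $S$ is a component of $G(t)$. Lemma \ref{thin} and \eqref{small} give $\pi_t(S)\le e^{-0.8t\vol(S)}\pi_{t/10}(S)$. If $v$ has the smallest degree in $S$, then $\vol(S)\ge2d(v)$, and so
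\[
\bigl(|S|+t\vol(S)\bigr)\pi_t(S)\le Ce^{-3d(v)t/2}\pi_{t/10}(S).
\]
For each $v$ we have $\sum_{S\ni v}\pi_{t/10}(S)=1$, which completes the proof. $\Box$

\bigskip

Until the end of the proof of Theorem \ref{main}, let $\eta=4\ln\ln\delta/\ln\delta$.

\begin{lemma}\label{largecomp}
Suppose that every bond with two large sides has at least $2\kappa$ edges. Let $Y_t$ be the number of large components of $G(t)$, and let $y(t)=\EE[\max\{Y_t-1,0\}]$. For every $t>0$,
\[
y(t)\le C\eta\bigl(\lambda(t)+Ne^{-\kappa t}\bigr).
\]
\end{lemma}

\noindent\textit{Proof:}
Let $D=\eta\kappa$ and $t_0=2\ln(1/\eta)/D$. Then $e^{-Dt_0/2}=\eta$ and $e^{\kappa t_0}\le\sqrt\delta$. Hence
\begin{equation}\label{start}
y(t)\le100N/\delta\le\eta Ne^{-\kappa t}\qquad\text{for }t\le t_0.
\end{equation}

For $t\ge t_0$ we derive a differential inequality. With components and isolated vertices taken in $G(t)$, and degrees taken in $G$, let
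\begin{itemize}
\item $A$ be the number of edges of $G$ joining two different large components,
\item $B=\sum_{S\in\mathcal S_t}\vol(S)$,
\item $I$ be the number of edges of $G$ joining two isolated vertices, and
\item $W$ be the sum of the degrees of the isolated vertices of degree at most $D$.
\end{itemize}
Charging each edge to an end of smallest degree, we find
\[
\EE[I]\le\sum_vd(v)e^{-(2d(v)-1)t}\le\frac Ct\sum_ve^{-3d(v)t/2}.
\]
Lemma \ref{smallcomp} gives the same bound for $\EE[B]$. Since $1/t\le D$, we obtain $\EE[B+I+W]\le C\xi(t)$, where
\[
\xi(t)=D\sum_{d(v)\le D}e^{-d(v)t}+De^{-Dt/2}\sum_{d(v)>D}e^{-d(v)t}.
\]
The arrival of an edge counted by $A$ lowers $\max\{Y_t-1,0\}$ by one. This quantity can rise, again by one, only if two small components merge into a large one, and then one of them belongs to $\mathcal S_t$. Thus
\begin{equation}\label{drift}
y'(t)\le-\EE[A]+\EE[B].
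\end{equation}

We need a lower bound on $\EE[A]$. The difficulty is that the edges leaving a large component may end at isolated vertices. Call an isolated vertex $v$ \textit{good} if $d(v)>D$ and at least half of its neighbors in $G$ lie in large components. Assign each good vertex $v$ to a large component that contains the greatest number of its neighbors, and let $h(v)$ count its neighbors in the other large components. Put $h(v)=0$ for all other vertices.

The vertices that are neither good nor in a large component have total degree at most $B+W+2(2I+B)$. The large components, enlarged by the vertices assigned to them, are disjoint large connected sets. If $Y_t\ge2$, then each has a boundary of at least $2\kappa$ edges by Lemma \ref{merge}(a). Summing these boundaries and taking expectations yields
\begin{equation}\label{cuts}
\kappa y(t)\le\EE[A]+\sum_v\EE[h(v)]+C\xi(t).
\end{equation}

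Fix $v$ with $d=d(v)>D$, and let $A_v$ be the number of edges at $v$ counted by $A$. Condition on $G(t)-v$. Let $S_1,S_2,\dots$ be its large components, ordered so that the numbers $w_i=m(\{v\},S_i)$ are nonincreasing, and let $w=\sum_iw_i$. If $w<d/2$, then $h(v)=0$. Otherwise the conditional expectation of $h(v)$ is $e^{-dt}\sum_{i\ge2}w_i$.

In the latter case every $i\ge2$ satisfies $w_i\le d/2$ and $w-w_i\ge d/4$. So with probability at least $e^{-dt/2}(1-e^{-dt/4})\ge\frac12e^{-dt/2}$, the graph $G(t)$ has no edge from $v$ to $S_i$ but has an edge from $v$ to some other $S_j$. In that event all $w_i$ edges of $G$ between $v$ and $S_i$ are counted by $A_v$. Consequently $\EE[h(v)]\le2e^{-Dt/2}\EE[A_v]$, and
\[
\sum_v\EE[h(v)]\le4e^{-Dt/2}\EE[A].
\]
Together with \eqref{drift} and \eqref{cuts}, this gives
\[
y'(t)\le-\kappa\bigl(1-4e^{-Dt/2}\bigr)y(t)+C\xi(t).
\]
As $\int_{t_0}^\infty4\kappa e^{-Ds/2}\,ds=8$, integration yields
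\[
y(t)\le Cy(t_0)e^{-\kappa(t-t_0)}+C\int_{t_0}^t\xi(s)e^{-\kappa(t-s)}\,ds.
\]
The first term is at most $C\eta Ne^{-\kappa t}$ by \eqref{start}. A vertex of degree $d\le D$ contributes at most $\frac{D}{\kappa-D}e^{-dt}\le2\eta e^{-dt}$ to the integral. A vertex of degree $d>D$ contributes at most $2\eta(e^{-dt}+e^{-\kappa t})$, because $e^{-ds-\kappa(t-s)}\le e^{-dt}+e^{-\kappa t}$ and $\int_{t_0}^\infty De^{-Ds/2}\,ds=2\eta$. $\Box$

\bigskip

\noindent\textit{Proof of Theorem \ref{main}:}
The lower bound on $-\ln R(G,p)$ follows from Lemma \ref{upper} with a vertex $r$ of maximum degree.

For the upper bound we use sprinkling, as in \cite{aks}. Let $t=-\ln q$, $\tau=\eta\min\{t,1/\kappa\}$ and $t'=t-\tau$. Then $G_p$ is distributed as the union of $G(t')$ and an independent copy of $G(\tau)$. Let
\[
Z=\sum_S\min\{1,100|S|/\delta\},
\]
where $S$ runs over the components of $G(t')$. Adding an edge cannot increase $Z$, and on $\mathcal L_{t'}$ the variable $Z$ is the number of components. Lemma \ref{merge}(b), Jensen's inequality and Harris's inequality give
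\[
R(G,p)\ge\PP[\mathcal L_{t'}]\,\EE\bigl[e^{-\phi(\kappa\tau)(Z-1)}\mid\mathcal L_{t'}\bigr]\ge\PP[\mathcal L_{t'}]\,e^{-\phi(\kappa\tau)(\EE[Z]-1)}.
\]
By Lemma \ref{smallcomp}, $\EE[Z]-1\le y(t')+C\lambda(t')/\delta$. Lemmas \ref{alllarge} and \ref{largecomp} now imply
\begin{equation}\label{almost}
-\ln R(G,p)\le(1+\eta)\Lambda(t')+C\eta\,\phi(\kappa\tau)\bigl(\lambda(t')+Ne^{-\kappa t'}\bigr).
\end{equation}
Let $M=\Lambda(t)+N\phi(\kappa t)$. We show that
\begin{equation}\label{shift}
\Lambda(t')\le\Lambda(t)+C\eta M
\qquad\text{and}\qquad
\phi(\kappa\tau)\bigl(\lambda(t')+Ne^{-\kappa t'}\bigr)\le C\ln(1/\eta)M.
\end{equation}

\noindent\textbf{Case 1} ($\kappa t\le1$):

\noindent
Here $M\ge N/e$ and $\tau=\eta t$. By \eqref{elem}, $\Lambda(t')\le\Lambda(t)+2\eta N$ and $\phi(\kappa\tau)\le\phi(\kappa t)+\ln(1/\eta)$. Since $\lambda(t')+Ne^{-\kappa t'}\le2N$, both bounds follow.

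\medskip
\noindent\textbf{Case 2} ($\kappa t>1$):

\noindent
Here $\kappa\tau=\eta$ and $\tau/t'\le2\eta$. For a vertex of degree $d=\alpha\kappa$, inequality \eqref{elem} gives
\[
\phi(dt')-\phi(dt)\le d\tau\,g(dt')\le\left(\frac{\tau}{t'}+d\tau\right)e^{-dt'}\le\eta(2+\alpha)e^{\eta\alpha}e^{-dt}.
\]
For $\alpha\le1$ this is at most $C\eta e^{-dt}$. For $\alpha>1$ it is at most $C\eta e^{-\kappa t}$, since $e^{-dt}\le e^{1-\alpha}e^{-\kappa t}$. Summing over the vertices proves the first bound. It follows that $\lambda(t')+Ne^{-\kappa t'}\le CM$, and $\phi(\eta)\le C\ln(1/\eta)$ gives the second.

\medskip
From \eqref{almost} and \eqref{shift} we obtain $-\ln R(G,p)\le\Lambda(t)+C\eta\ln(1/\eta)M$, which is the desired bound. For $\kappa=\bar d$, convexity of $\phi$ gives $N\phi(\kappa t)\le\Lambda(t)$, and \eqref{formula} follows. $\Box$

\bigskip

We turn to sequences that satisfy the basic conditions. For such a sequence there is a constant $\gamma\in(0,1]$ such that, for large $n$,
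\begin{equation}\label{iso}
b(S)\ge\gamma\max\{|S|,\delta\Delta\}\qquad\text{for all large $S$ with }|S|\le N/2.
\end{equation}
Indeed, Condition 5 applies to $S$ because $|S|\ge n/100$. Since $\Delta\ge n$, it gives $b(S)\ge\epsilon|S|\log_k2$. If $|S|\le\sqrt N$, it also gives $b(S)\ge\epsilon\delta\Delta/200$. If $|S|>\sqrt N$, then $|S|\ge\delta\Delta$ by Condition 4.

Thus \eqref{formula} holds for these graphs. If $\lambda(G_n,p)$ is bounded, then $q^\Delta=O(k^{-n})$, and Condition 3 implies $q^\delta\to0$. So $\Lambda(G_n,p)\sim\lambda(G_n,p)$, and the main theorem of \cite{joos} follows.

\bigskip

\noindent\textit{Proof of Theorem \ref{expansion}:}
Let $n$ be large, $G=G_n$, $t=-\ln q\ge p$ and $\mathcal L=\mathcal L_t$. We first show that $R(G,p)\sim\PP[\mathcal L]$.

Connectivity implies $\mathcal L$. If $\mathcal L$ holds and $G_p$ is disconnected, then $G_p$ has a large component $S$ with $|S|\le N/2$. For a given $S$, the probability of this event is
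\[
q^{b(S)}\,\PP[G_p[S]\text{ is connected and all components of $G_p-S$ are large}]\le q^{b(S)}\PP[\mathcal L].
\]
By \eqref{iso}, such a set with $b(S)=b$ has $|S|+b\le2b/\gamma$. If $C_0\ge1$ is large enough, then Lemma \ref{count} and Condition 4 show that at most $Ne^{pb/2}$ of these sets are connected. Hence
\[
1-\frac{R(G,p)}{\PP[\mathcal L]}\le N\sum_{b\ge\gamma\delta\Delta}e^{-pb/2}\le\frac{4N}{p}e^{-\gamma p\delta\Delta/2}=o(1),
\]
where we used $p\delta\Delta\ge n(\ln n)^2$ and $N/p\le k^nn^c$.

We compute $\PP[\mathcal L]$ by a cluster expansion \cite{kp}, using the inductive argument of Dobrushin \cite{dob}. For $U\subseteq V$, let $\Pi_U(z)=\EE[\prod_S(1-z^{|S|})]$, where $S$ runs over the \textit{small} components of $G_p$ contained in $U$. Then $\Pi_V(1)=\PP[\mathcal L]$. Write $\comp(F)$ for the number of components of a graph $F$. Expanding the product gives $\Pi_U(z)=\sum_{A\subseteq U}w(A)z^{|A|}$, where
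\[
w(A)=q^{b(A)}\,\EE\bigl[(-1)^{\comp(G_p[A])}\mathbf 1_{\{\text{all components of $G_p[A]$ are small}\}}\bigr].
\]
The weight $w$ is multiplicative over the components of $G[A]$. So, for $v\in U$,
\begin{equation}\label{rec}
\Pi_U(z)=\Pi_{U\setminus\{v\}}(z)+\sum_{v\in A\subseteq U,\ A\text{ connected}}w(A)z^{|A|}\,\Pi_{U\setminus\Gamma[A]}(z).
\end{equation}

Moreover, $|w(A)|$ is at most the probability that $A$ is a union of small components of $G_p$. For each partition of $A$ into small sets, apply Lemma \ref{thin}, in which $\beta\ge0.495\,\delta|A|$ by \eqref{small}. Different partitions give disjoint events at time $t/10$. Therefore
\[
|w(A)|\le\bigl(10e^{-0.4\delta p}\bigr)^{|A|}.
\]

Let $|z|\le r=e^{\delta p/3}$. We prove by induction on $|U|$ that $|\Pi_U(z)|\ge\frac{\Delta+1}{\Delta+2}|\Pi_{U\setminus\{v\}}(z)|$ for all $v\in U$. Since $|\Gamma[A]|\le(\Delta+1)|A|$, the induction hypothesis gives $|\Pi_{U\setminus\Gamma[A]}(z)|\le e^{|A|}|\Pi_{U\setminus\{v\}}(z)|$ in \eqref{rec}. The induction step then follows from
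\[
\sum_{s\ge1}\bigl(10e\Delta^2e^{-\delta p/15}\bigr)^s\le\frac1{\Delta+2},
\]
which holds because $\delta p\ge(\ln n)^2$ and $\Delta\le n^c$.

As $\Pi_\emptyset=1$, the polynomial $\Pi_V$ has no zero with $|z|\le r$. It has degree at most $N$ and constant term $1$. Splitting it into linear factors shows that $\Pi_V(z)=\exp(-\sum_jL_j'z^j)$ for $|z|\le1$, with $|L_j'|\le Nr^{-j}$. In degrees below $\delta/100$, the polynomial $\Pi_V$ has the same coefficients as the expectation in \eqref{defL}. Since $J=o(n)$, we have $L_j'=L_j$ for $j\le J$. Finally, $\sum_{j>J}|L_j'|\le Nr^{-J}\le N^{-1/3}$. $\Box$

\bigskip

\noindent\textit{Proof of Corollary \ref{powers}:}
We first describe $L_j$ for an arbitrary graph $G$. Let $\omega(F)=q^{-2|E(F)|}\EE[(-1)^{\comp(F_p)}]$. The expectation in \eqref{defL} is obtained by substituting $y_v=q^{d(v)}z$ in
\[
\Xi(y)=\sum_{A\subseteq V}\omega(G[A])\prod_{v\in A}y_v.
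\]
Write $-\ln\Xi(y)=\sum_\alpha c_\alpha\prod_vy_v^{\alpha_v}$, so that
\[
L_j=\sum_{\alpha:\ \sum_v\alpha_v=j}c_\alpha\prod_vq^{\alpha_vd(v)}.
\]
To compute $c_\alpha$, we may set all variables outside the support of $\alpha$ to zero. Thus $c_\alpha$ depends only on $p$ and on the graph induced by the support, with its multiplicities. If this graph is disconnected, then $\Xi$ factors into polynomials in disjoint sets of variables, and $c_\alpha=0$. The values $\omega(K_1)=-1$ and $\omega(K_2)=(q-p)/q^2$ give \eqref{L12}.

Now let $G=H^n$. On a connected set of at most $j$ vertices, the number $i$ of nonconstant coordinates is at most $j-1$. A constant coordinate with value $a$ contributes the factor $q^{jd_H(a)}$ and does not affect $c_\alpha$. Summing over the positions and the values of the constant coordinates gives
\[
L_j=\sum_{i=0}^{j-1}a_{ij}\binom niP(H,q^j)^{n-i}=Q_j(n)P(H,q^j)^n,
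\]
where the numbers $a_{ij}$ do not depend on $n$. The formulas for $Q_1$ and $Q_2$ follow from \eqref{L12}.

The sequence $(H^n)$ satisfies the basic conditions with $k=|V(H)|$. This is shown in \cite{joos} from Tillich's inequality \cite{til}, which states that $b(S)\ge c_H|S|(n-\log_k|S|)$ in $H^n$ for some $c_H>0$. So Theorem \ref{expansion} applies, and $J=\lceil4\ln k/(\delta(H)p)\rceil$ does not depend on $n$. Every $j$ with $P(H,q^j)\ge1$ is at most $J$, since $P(H,q^j)\le ke^{-jp\delta(H)}$. For all other fixed $j$ we have $L_j\to0$. This proves the asymptotic formula.

The numbers $P(H,q^j)$ decrease strictly with $j$. If $P(H,q^2)<1$, then $L_j\to0$ for each $j\ge2$. Otherwise $L_2\to\infty$ and $L_j=o(L_2)$ for each $j\ge3$. This proves the last assertion. $\Box$

\begin{prop}\label{sharp}
(a) There are connected $d$-regular graphs, with $d\to\infty$, in which every bond with two large sides has at least $2d-2$ edges, and values of $p$ for which $\Lambda(G,p)\to1$ but $R(G,p)\to0$.

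(b) For every fixed $d\ge2$ there is a $\zeta>0$ such that $-\ln R(G,\frac12)\ge(1+\zeta)\Lambda(G,\frac12)$ for all connected $d$-regular graphs $G$ of sufficiently large order.
\end{prop}

\noindent\textit{Proof:}
(a) Let $G$ be the Cartesian product of $K_{d-1}$ and a cycle of length $\ell=d^{2d-1}$. Let $3\le|S|\le N-3$. If $S$ splits all $\ell$ copies of $K_{d-1}$, then $b(S)\ge\ell$. Otherwise we may assume, passing to the complement if necessary, that $S$ misses some copy. If $S$ meets another copy in $s\ge2$ vertices, then $b(S)\ge s(d-1-s)+2s\ge2d-2$. If not, then $b(S)\ge3(d-2)\ge2d-2$.

Take $q=d^{-2}$. Then $Nq^d=1-1/d$, so $\Lambda(G,p)\to1$. Each of the $\ell$ matchings between consecutive copies is entirely absent from $G_p$ with probability $q^{d-1}=d/\ell$, independently of the others. With probability tending to $1$ at least two of them are absent, and then $G_p$ is disconnected.

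(b) Fix a vertex $r$ and a matching of at least $N/4-1$ edges that avoids $r$. In the proof of Lemma \ref{upper}, condition on every $v\ne r$ having an outgoing arc. For each matching edge $uv$, independently, the only arcs leaving $u$ and $v$ are $(u,v)$ and $(v,u)$ with probability $(2^d-1)^{-2}$. In that case $u$ cannot reach $r$. So the bound of Lemma \ref{upper} improves by the factor $(1-(2^d-1)^{-2})^{N/4-1}$, while $\Lambda(G,\frac12)$ is linear in $N$. $\Box$

\section{Conclusion}

In a graph of large minimum degree, the degree sequence determines $\ln R(G,p)$ asymptotically for every $p$, provided that bonds with two large sides have at least twice as many edges as the average degree. We leave two questions open. The first is the true order of the error in \eqref{formula}; we expect that a negative power of $\delta$ is possible. The second is to determine $R(H^n,p)$ up to a factor $1+o(1)$ for $p=o((\ln n)^2/n)$, where our results give only the asymptotics of its logarithm.

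\end{document}
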